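\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\I}{\mathrm I}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\pa}{\partial}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of dispersive estimates for hyperbolic systems
with time-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the $L^p$--$L^q$ decay estimates of
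Ruzhansky and Wirth for strictly hyperbolic systems with time-dependent
coefficients, for both convex and non-convex Fresnel surfaces. The final time
and a dyadic frequency are fixed at the outset, so that all amplitudes can be
controlled by one Gronwall lemma. The oscillatory integrals are estimated by
integration by parts along rays issuing from a minimum point of the phase.
In the convex case the proof needs half as many time derivatives as the
original one.

\medskip\noindent
\emph{Keywords:} hyperbolic systems, dispersive estimates, time-dependent
coefficients, Fresnel surfaces. \emph{MSC:} 35L05, 35L45, 42B20.
\end{abstract}

\section{Introduction}

We study the large-time decay of solutions to
\begin{equation}\label{CP}
  \D_tU=A(t,\D)U,\qquad U(0,\cdot)=U_0,\qquad \D_t=-\ii\pa_t,
\end{equation}
on $\R_+\times\R^n$, $n\ge2$. Throughout, as in \cite[Section~1]{RW11}, the
symbol is an $m\times m$ matrix with
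\begin{equation}\label{standing}
  A\in C^\infty(\R_+\times\R^n)\cap L^\infty(\R_+,S^1(\R^n)),
\end{equation}
so that $|\pa_\xi^\alpha A(t,\xi)|\le C_\alpha\langle\xi\rangle^{1-|\alpha|}$
for all $\alpha$, uniformly in $t$. The estimates in question are
\begin{equation}\label{goal}
  \|U(t,\cdot)\|_{L^q}\le C_{p,\epsilon}
  (1+t)^{-\sigma\left(\frac1p-\frac1q\right)+\epsilon}\|U_0\|_{W^{p,r_p}},
\end{equation}
where $1<p\le2$, $\frac1p+\frac1q=1$, $r_p=n(\frac1p-\frac1q)$ and
$W^{p,r}=\langle\D\rangle^{-r}L^p(\R^n)$.

For constant coefficients, Sugimoto \cite{Sug94,Sug96} related the rate
$\sigma$ to the order of contact between the Fresnel surfaces and their tangent
lines. Wave equations with a time-dependent speed were treated by Reissig and
Smith \cite{RS05}, homogeneous equations of higher order by Matsuyama and
Ruzhansky \cite{MR10}, and differential systems with non-vanishing curvature by
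D'Abbicco, Lucente and Taglialatela \cite{DLT09}. For general systems,
Ruzhansky and Wirth \cite{RW11} proved \eqref{goal} with $\sigma=(n-1)/\gamma$
for convex Fresnel surfaces and $\sigma=1/\gamma_0$ otherwise, where $\gamma$
and $\gamma_0$ are Sugimoto's indices.

Their proof works in three zones whose boundaries depend on $\xi$. It
diagonalises the system in a two-parameter hierarchy of symbol classes and
differentiates Peano--Baker series, also along the zone boundaries. The
resulting Fourier integrals are split into low and high frequencies and into
stationary and non-stationary parts. They are then reduced, through Besov
embeddings, coordinates adapted to the surfaces and the Gauss map, to the
multi-dimensional van der Corput lemma of \cite{Ru12}. The later accounts
\cite{RW12,Wir15} follow the same route, and we know of no other proof.

Our proof rests on two observations. First, \eqref{goal} tolerates powers of
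$\log t$. If the final time and a dyadic frequency are fixed before the
equation is solved, these logarithms are constants, and it suffices to cut the
time interval once, at a point independent of the frequency variable. No zone
boundary is differentiated and no series is needed. The outcome is the
representation in Theorem~\ref{thm:rep}.

Second, a convex function increases along every ray issuing from its minimum
point on a closed ball, even if that point lies on the boundary. Integration by
parts along these rays gives a bound that is uniform in the linear part of the
phase. It applies directly on flat slices of frequency space, and stationary
points need not be located or treated separately
(Proposition~\ref{prop:osc} and Appendix~\ref{app}).

The two main theorems of \cite{RW11} follow as Theorems~\ref{thm:convex}
and~\ref{thm:nonconvex}. In the convex case, with
$L=\lfloor(n-1)/\gamma\rfloor+1$, we need estimates for $L+1$ time derivatives
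of $A$ instead of $2L+2$. Apart from basic calculus and Fourier analysis, we
quote only the Riesz--Thorin theorem, Sobolev's embedding and, in the
non-convex case, the one-dimensional van der Corput lemma.

Several ingredients are borrowed. The substitution in Lemma~\ref{lem:normal} is
the classical repeated diagonalisation \cite{HL74,Eas89}, which also underlies
the schemes of \cite{Yag97,RW11}. The Duhamel argument of
Lemma~\ref{lem:gronwall} is used in \cite{RW11} for small frequencies, and the
transport of eigenvectors in Lemma~\ref{lem:M} is Kato's \cite{Kat50}. The
comparison of derivatives along rays in the appendix is adapted from
\cite{Ru12}, where it is made at a stationary point; see also
\cite{Ran69,BNW88,Sug94}.

\section{Prerequisites}

\subsection{Symbol classes}

Fix $N>0$ and $\nu\in[0,1]$. The function
$\mu(t)=(\log(e+t))^\nu/(1+t)$ is decreasing. Put
\[
  Z_{hyp}=\{(t,\xi):|\xi|\ge N\mu(t)\},\qquad
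  Z_{pd}=\{(t,\xi):|\xi|\le N\mu(t)\}.
\]
These sets are needed to state the hypotheses. We write
$a\in\mathcal S^{\ell_1,\ell_2}\{m_1,m_2\}$ if
\[
  |\pa_t^k\pa_\xi^\alpha a(t,\xi)|\le
  C\max\bigl(|\xi|,N\mu(t)\bigr)^{m_1-|\alpha|}\mu(t)^{m_2+k},
  \qquad |\alpha|\le\ell_1,\ k\le\ell_2.
\]
For a matrix $H$, we denote by $|H|$ its operator norm, by $\diag H$ its
diagonal part, and we put $\Im H=(H-H^*)/2\ii$.

\subsection{Basic assumptions}

The following hypotheses are those of \cite{RW11}, without a condition on the
spectrum of $A$ that we do not use.

\begin{description}
\item[(A1)$_{\ell_1,\ell_2}$] $A\in\mathcal S^{\ell_1,\ell_2}\{1,0\}$.

\item[(A2)] There is a matrix $A_1(t,\xi)$, positively homogeneous of degree
one in $\xi$, such that $A-A_1$ obeys the estimates of
$\mathcal S^{\ell_1,\ell_2}\{0,1\}$ in $Z_{hyp}$. Its eigenvalues
$\lambda_1,\dots,\lambda_m$ are real and satisfy
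$\lambda_{j+1}-\lambda_j\ge c|\xi|$ for some $c>0$.

\item[(A3)] Let $M^{-1}A_1M=\cD:=\diag(\lambda_1,\dots,\lambda_m)$, where $M$
is $C^1$ in $t$ and $M^{\pm1}$ are bounded, and put
\[
  F_0=\diag\bigl(M^{-1}(A-A_1)M-M^{-1}\D_tM\bigr).
\]
Then $\bigl|\int_{t_1}^{t_2}\Im F_0(t,\xi)\dd t\bigr|\le C$ whenever
$(t_1,\xi),(t_2,\xi)\in Z_{hyp}$.

\item[(A4)] In $Z_{pd}$ we have $\Im A+(C|\xi|+g(t))\I\ge0$, where $g$ is
locally integrable and $\int_0^tg\le C(\log(e+t))^\nu$ for all $t\ge0$.
\end{description}

The choice of $M$ in (A3) does not matter. Any other choice is $M\Delta$ with
$\Delta$ diagonal and $\Delta^{\pm1}$ bounded, and this adds
$\pa_t\log|\Delta_{jj}|$ to the $j$-th entry of $\Im F_0$.

From now on $\Omega$ denotes a closed ball of radius $\delta\le\frac14$ whose
centre $\eta_0$ satisfies $\frac12\le|\eta_0|\le2$. The radius will be small,
depending only on the constants in the hypotheses. We call a function on
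$\R_+\times\Omega$ \emph{admissible} if
$|\pa_t^k\pa_\eta^\alpha a(t,\eta)|\le C\mu(t)^k$ for $|\alpha|\le\ell_1$ and
$k\le\ell_2$.

\begin{lem}\label{lem:M}
Assume (A1)$_{\ell_1,\ell_2}$ with $\ell_1,\ell_2\ge1$, and (A2).
\begin{enumerate}
\item[(i)] For every $\alpha$ we have
$|\pa_\xi^\alpha\lambda_j(t,\xi)|\le C_\alpha|\xi|^{1-|\alpha|}$, uniformly
in $t$.
\item[(ii)] If $\delta$ is small, there is a matrix $M$ on $\R_+\times\Omega$
with $M^{-1}A_1M=\cD$ such that $M$, $M^{-1}$ and $\cD$ are admissible.
\end{enumerate}
\end{lem}

\begin{proof}
We have $A_1(t,\xi)=\lim_{r\to\infty}r^{-1}A(t,r\xi)$. By \eqref{standing} and
the Arzel\`a--Ascoli theorem, $A_1$ satisfies the bounds in (i). It is also
admissible, by (A1), (A2) and homogeneity. The roots are uniformly separated,
so implicit differentiation of the characteristic equation transfers both
properties to the $\lambda_j$.

Hence the eigenprojections
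$P_j=\prod_{i\ne j}(A_1-\lambda_i\I)/(\lambda_j-\lambda_i)$ are admissible.
Since $\tr(P_jP_j^*)\ge1$, so are the orthogonal projections
$\Pi_j=P_jP_j^*/\tr(P_jP_j^*)$ onto the eigenlines. At $\eta=\eta_0$ solve
$\dot z_j=[\dot\Pi_j,\Pi_j]z_j$, starting from a unit vector in the range of
$\Pi_j(0,\eta_0)$. The commutator is skew-Hermitian, so $|z_j|=1$.
Differentiating $\Pi_j^2=\Pi_j$ shows that $\Pi_jz_j$ solves the same equation,
so $\Pi_jz_j=z_j$. The equation also gives $|\pa_t^kz_j|\le C\mu^k$ for
$k\le\ell_2$.

Let $M$ have the columns $M_j=P_j(t,\eta)z_j(t)$. Then
$|M_j-z_j|\le C\delta\le\frac12$ for small $\delta$, and $M^{-1}$ has the rows
$|M_j|^{-2}M_j^*P_j$. This proves (ii).
\end{proof}

\section{Representation of solutions}

Let $\E(t,\xi)$ solve $\D_t\E=A(t,\xi)\E$ with $\E(0,\xi)=\I$, so that
$U(t)=\E(t,\D)U_0$. The phases are the averages
\[
  \varphi_j(t,\xi)=\frac1t\int_0^t\lambda_j(t',\xi)\dd t'.
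\]
In this section $L\ge1$ is an integer, and we assume (A1)$_{L,L+1}$ and
(A2)--(A4). The derivatives of solutions are estimated by the following lemma.

\begin{lem}\label{lem:gronwall}
Let $\D_sY=H(s,\eta)Y$ on $[a,b]$ with $Y(a)=\I$, where $H$ and its
$\eta$-derivatives up to order $L$ are continuous. Suppose that, at a given
$\eta$,
\[
  \Im H\ge-f(s)\I,\qquad
  \int_a^b|\pa_\eta^\alpha H|\dd s\le\Gamma\quad(1\le|\alpha|\le L),
\]
with $f$ integrable and $\Gamma\ge1$. Then
$|\pa_\eta^\alpha Y(b)|\le C_L\Gamma^{|\alpha|}\exp\int_a^bf$ for
$|\alpha|\le L$.
\end{lem}

\begin{proof}
A vector solution satisfies $\pa_s|y|^2=-2\langle(\Im H)y,y\rangle\le2f|y|^2$.
So the propagator from $s'$ to $s\ge s'$ has norm at most $\exp\int_{s'}^sf$.
Put $y_\alpha=\sup_s|\pa_\eta^\alpha Y(s)|\exp(-\int_a^sf)$. Then $y_0\le1$,
and Duhamel's formula for the differentiated equation gives
$y_\alpha\le C\Gamma\sum_{\beta<\alpha}y_\beta$. The claim follows by
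induction.
\end{proof}

Fix a final time $T>0$, a frequency $\Lambda>0$ and a ball $\Omega$ as in
Lemma~\ref{lem:M}. No constant below depends on $T$ or $\Lambda$. Put
\[
  s=\Lambda t,\qquad \xi=\Lambda\eta,\qquad \tau=\Lambda T,\qquad
  \Theta=\log(e+T).
\]
We call a function of $\eta$ \emph{tame} if its $C^L(\Omega)$ norm is at most
\begin{equation}\label{W}
  W(T)=C\,\Theta^C\exp(C\Theta^\nu)
\end{equation}
for some such constant $C$. Products of tame functions are tame.

Until the end of this section, $A$, $A_1$, $\cD$, $\lambda_j$ and $F_0$ stand
for $\Lambda^{-1}$ times their values at $(s/\Lambda,\Lambda\eta)$, and $M$
stands for $M(s/\Lambda,\eta)$. Then $u(s,\eta)=\E(s/\Lambda,\Lambda\eta)$
solves $\D_su=Au$ with $u(0)=\I$, and
$\int_0^\tau\lambda_j\dd s=\tau\varphi_j(T,\eta)$. For $0\le s\le\tau$,
\[
  \frac{\mu(t)}\Lambda\le\omega(s):=\frac{\Theta^\nu}{\Lambda+s}.
\]
Let $\omega_0\le\min(1,\frac1{4N})$ be a positive constant, to be fixed in
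Lemma~\ref{lem:normal}. Let $s_0$ be the first point of $[0,\tau]$ at which
$\omega\le\omega_0$, and put $s_0=\tau$ if there is none. In either case $s_0$
does not depend on $\eta$, and $s_0\le\Theta^\nu/\omega_0$.

\subsection{Treatment of the initial interval}

\begin{lem}\label{lem:initial}
The matrices $u(s_0)$ and $\exp\bigl(-\ii\int_0^{s_0}\cD\bigr)$ are tame.
\end{lem}

\begin{proof}
By (A1), $|\pa_\eta^\alpha A|\le C$ for $1\le|\alpha|\le L$. Fix $\eta$. The
times at which $(t,\xi)\in Z_{pd}$ form an initial interval, possibly empty,
and there (A4) gives $\Im A\ge-(C+\Lambda^{-1}g(s/\Lambda))\I$. At all later
times $|A|\le C$ by (A1). Hence Lemma~\ref{lem:gronwall} applies on $[0,s_0]$
with
\[
  \int_0^{s_0}f\le Cs_0+C\Theta^\nu\le C\Theta^\nu,\qquad\Gamma=C\Theta.
\]
The second matrix is tame because $\cD$ is real and bounded in $C^L(\Omega)$,
and $s_0\le C\Theta$.
\end{proof}

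\subsection{Treatment of the remaining interval}

Suppose that $s_0<\tau$. For $s\in[s_0,\tau]$ we have
$N\mu(t)\le\Lambda/4\le|\xi|$, so $(t,\xi)\in Z_{hyp}$. Moreover,
\begin{equation}\label{omega}
  \omega\le\omega_0,\qquad s\,\omega\le\Theta,\qquad
  \int_{s_0}^\tau\omega\dd s\le\Theta^2,\qquad
  \int_{s_0}^\tau\omega^2\dd s\le\Theta^\nu\omega(s_0)\le\Theta^\nu.
\end{equation}
Write $a=O_r(\omega^k)$ if
$|\pa_s^j\pa_\eta^\alpha a|\le C\omega^{k+j}$ on $[s_0,\tau]\times\Omega$ for
$j\le r$ and $|\alpha|\le L$. By (A2) and Lemma~\ref{lem:M}, the functions
$M^{\pm1}$ and $(\lambda_i-\lambda_j)^{-1}$, $i\ne j$, are $O_{L+1}(1)$, while
$A-A_1=O_{L+1}(\omega)$. Thus $F_0=O_L(\omega)$.

\begin{lem}\label{lem:normal}
If $\omega_0$ is small enough, there is a matrix $\cN$ with
$\cN^{\pm1}=O_0(1)$ such that $v=\cN^{-1}u$ solves
\begin{equation}\label{normal}
  \D_sv=(\cD+F_0+F+R)v,
\end{equation}
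where $F=O_0(\omega^2)$ is diagonal and $R=O_0(\omega^{L+1})$.
\end{lem}

\begin{proof}
For $k=1,\dots,L+1$ and $r=L+1-k$, we obtain \eqref{normal} with
$F=O_r(\omega^2)$ diagonal and $R=O_r(\omega^k)$ having zero diagonal. For
$k=1$ take $v=M^{-1}u$ and $F=0$.

Given such an equation with $k\le L$, put $X_{ii}=0$ and
$X_{ij}=R_{ij}/(\lambda_j-\lambda_i)$ for $i\ne j$. Then $X=O_r(\omega^k)$ and
$[\cD,X]=-R$. If $\omega_0$ is small, $|X|\le\frac12$. The substitution
$v=(\I+X)\tilde v$ gives \eqref{normal} for $\tilde v$, with $R$ replaced by
\[
  (\I+X)^{-1}\bigl([F_0+F,X]+RX-\D_sX\bigr)=O_{r-1}(\omega^{k+1}).
\]
Moving the diagonal part of this matrix into $F$ completes the step. The matrix
$\cN$ is the product of $M$ and the $L$ factors $\I+X$.
\end{proof}

To solve \eqref{normal}, put
\[
  Z(s)=\exp\Bigl(\ii\int_0^s\cD+\ii\int_{s_0}^sF_0\Bigr),\qquad
  v(s)=Z(s)Q(s)Z(s_0)^{-1}v(s_0).
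\]
Since $Z$ is diagonal, $Q$ is determined by
\[
  \D_sQ=HQ,\qquad Q(s_0)=\I,\qquad H=F+Z^{-1}RZ.
\]

\begin{lem}\label{lem:Q}
The matrices $\exp\bigl(\ii\int_{s_0}^\tau F_0\bigr)$ and $Q(\tau)$ are tame.
\end{lem}

\begin{proof}
By (A3), the matrices $\exp(\pm\ii\int_{s_0}^sF_0)$ are bounded. By
\eqref{omega}, $\|\int_{s_0}^sF_0\|_{C^L(\Omega)}\le C\Theta^2$. This proves
the first claim. As $\cD$ is real, it also gives
$|\pa_\eta^\alpha Z^{\pm1}|\le C(s+\Theta^2)^{|\alpha|}$ for $|\alpha|\le L$.
Since $(s+\Theta^2)\omega\le2\Theta^2$, we obtain
\[
  |H|\le C\omega^2,\qquad
  |\pa_\eta^\alpha H|\le C\omega^2+C\omega^{L+1}(s+\Theta^2)^L
  \le C\Theta^{2L}\omega\quad(|\alpha|\le L).
\]
By \eqref{omega}, Lemma~\ref{lem:gronwall} applies with $f=|H|$,
$\int f\le C\Theta^\nu$ and $\Gamma=C\Theta^{2L+2}$.
\end{proof}

\subsection{Combination of results}

\begin{thm}\label{thm:rep}
Assume (A1)$_{L,L+1}$ with $L\ge1$, and (A2)--(A4). Let $\delta$ be small. For
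all $T>0$ and $\Lambda>0$ there are matrices $B_j$ on $\Omega$ such that
\[
  \E(T,\Lambda\eta)=\sum_{j=1}^m
  e^{\ii\Lambda T\varphi_j(T,\eta)}B_j(\eta),\qquad
  \|B_j\|_{C^L(\Omega)}\le W(T),
\]
where $W$ is given by \eqref{W} with a constant independent of $T$ and
$\Lambda$.
\end{thm}

\begin{proof}
We have
\[
  u(\tau)=\cN(\tau)\;e^{\ii\int_0^\tau\cD}\;
  \Bigl[e^{\ii\int_{s_0}^\tau F_0}\,Q(\tau)\,e^{-\ii\int_0^{s_0}\cD}\,
  \cN(s_0)^{-1}u(s_0)\Bigr].
\]
If $s_0=\tau$, the same formula holds with $\cN=Q=\I$. The first factor and the
bracket are tame by Lemmas~\ref{lem:initial}--\ref{lem:Q}. The middle factor is
diagonal with entries $e^{\ii\tau\varphi_j(T,\eta)}$.
\end{proof}

\section{Dispersive estimates}

The Fresnel surfaces are defined after the usual normalisation of the phases
\cite[Section~5]{RW11}. For large $t$, a linear function of $\xi$ is subtracted
from $\varphi_j(t,\cdot)$ and the sign is changed if necessary, and the
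resulting function $\psi=\psi_j^t$ is taken to be comparable to $|\xi|$,
uniformly in $t$. Lemma~\ref{lem:M}(i) then gives
\begin{equation}\label{psi}
  \psi(\xi)\ge c|\xi|,\qquad
  |\pa^\alpha\psi(\xi)|\le C_\alpha|\xi|^{1-|\alpha|}\quad\text{for all }\alpha.
\end{equation}
The Fresnel surface of $\psi$ is $\Sigma=\{\psi=1\}$, and we write $\Sigma_j^t$
for that of $\psi_j^t$.

Near $\zeta\in\Sigma$, write $\Sigma$ as the graph of a function $h_\zeta$ over
its tangent hyperplane, with the origin at $\zeta$. For a unit tangent vector
$w$, the order of contact $\gamma(\zeta,w)$ is the least $k$ with
$\pa_w^kh_\zeta(0)\ne0$. The indices of $\Sigma$ and their quantitative
counterparts are
\begin{align*}
  \gamma(\Sigma)&=\sup_\zeta\sup_w\gamma(\zeta,w),&
  \varkappa(\Sigma)&=\inf_\zeta\inf_w
     \sum_{k=2}^{\gamma(\Sigma)}|\pa_w^kh_\zeta(0)|,\\
  \gamma_0(\Sigma)&=\sup_\zeta\inf_w\gamma(\zeta,w),&
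  \varkappa_0(\Sigma)&=\inf_\zeta\sup_w
     \sum_{k=2}^{\gamma_0(\Sigma)}|\pa_w^kh_\zeta(0)|.
\end{align*}
Below, $\gamma$ and $\gamma_0$ are integers, at least $2$. We first pass from
$h_\zeta$ to $\psi$.

\begin{lem}\label{lem:contact}
Let $\psi$ be homogeneous of degree one and satisfy \eqref{psi}, and put
$\zeta=\eta_0/\psi(\eta_0)$. For all unit vectors $w$ tangent to $\Sigma$ at
$\zeta$ and all $\eta\in\Omega$,
\[
  \sum_{k=2}^\gamma|\pa_w^k\psi(\eta)|\ge
  c\sum_{k=2}^\gamma|\pa_w^kh_\zeta(0)|-C\delta.
\]
\end{lem}

\begin{proof}
Let $\mathbf n$ be the unit normal at $\zeta$. Differentiating
$\psi(\zeta+\rho w+h_\zeta(\rho w)\mathbf n)=1$ at $\rho=0$ gives, for $k\ge2$,
\[
  -\pa_{\mathbf n}\psi(\zeta)\,\pa_w^kh_\zeta(0)=\pa_w^k\psi(\zeta)+p_k.
\]
Here $p_k$ is a polynomial in the numbers $\pa_w^ih_\zeta(0)$, $2\le i<k$, with
bounded coefficients and no constant term. Euler's identity gives
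$|\pa_{\mathbf n}\psi(\zeta)|=|\nabla\psi(\zeta)|\ge1/|\zeta|\ge c$. By
induction, the numbers $\pa_w^kh_\zeta(0)$ are bounded and
$|\pa_w^kh_\zeta(0)|\le C\sum_{i=2}^k|\pa_w^i\psi(\zeta)|$. Homogeneity allows
us to replace $\zeta$ by $\eta_0$ on the right, and moving from $\eta_0$ to
$\eta$ costs $O(\delta)$.
\end{proof}

\begin{prop}\label{prop:osc}
Let $\psi$ be homogeneous of degree one and satisfy \eqref{psi}, and let
$c_0>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is convex, $\gamma(\Sigma)\le\gamma$,
$\varkappa(\Sigma)\ge c_0$, and $\sigma=(n-1)/\gamma$;
\item[(b)] $\gamma_0(\Sigma)\le\gamma_0$, $\varkappa_0(\Sigma)\ge c_0$, and
$\sigma=1/\gamma_0$.
\end{enumerate}
Put $L=\lfloor\sigma\rfloor+1$ and let $\delta$ be small. Then, for all
$b\in C^L$ supported in the interior of $\Omega$, all $x\in\R^n$ and all
$\tau>0$,
\[
  \Bigl|\int e^{\ii(x\cdot\eta\pm\tau\psi(\eta))}b(\eta)\dd\eta\Bigr|
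  \le C\tau^{-\sigma}\|b\|_{C^L}.
\]
Both $\delta$ and $C$ depend only on $n$, $\sigma$, $c_0$ and the constants in
\eqref{psi}.
\end{prop}

\begin{proof}
By complex conjugation we may take the plus sign. The phase is $\tau G$ with
$G(\eta)=\psi(\eta)+x\cdot\eta/\tau$, and $G$ has the same derivatives of order
at least two as $\psi$.

(a) The function $\psi$ is the Minkowski functional of the convex body
$\{\psi\le1\}$, so $G$ is convex. Slice $\Omega$ by the hyperplanes parallel to
the tangent hyperplane at $\zeta=\eta_0/\psi(\eta_0)$. By
Lemma~\ref{lem:contact}, if $\delta$ is small then
$\sum_{k=2}^\gamma|\pa_w^kG|\ge c$ on $\Omega$ for every unit vector $w$
parallel to the slices. Apply Lemma~\ref{lem:vdC} with $d=n-1$ on each slice,
and integrate over the slices.

(b) By Lemma~\ref{lem:contact} at $\eta_0$ and \eqref{psi}, there are a unit
vector $w$ and an integer $k\in[2,\gamma_0]$ such that $|\pa_w^kG|\ge c$ on
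$\Omega$, if $\delta$ is small. Van der Corput's lemma
\cite[Ch.~VIII, \S1.2]{Ste93} states that
\[
  \Bigl|\int_\R e^{\ii\tau\phi}a\Bigr|\le C_k(c\tau)^{-1/k}\|a'\|_{L^1}
\]
if $k\ge2$, $a\in C^1_0(\R)$, and $\phi$ is real and smooth with
$|\phi^{(k)}|\ge c$ on an interval containing the support of $a$. Applied on
the lines parallel to $w$, it gives the claim for $\tau\ge1$. For $\tau\le1$
the claim is trivial.
\end{proof}

We can now prove the two main theorems.

\begin{thm}\label{thm:convex}
Assume (A1)$_{\ell_1,\ell_2}$ and (A2)--(A4). Suppose that for each $j$ the
surfaces $\Sigma_j^t$ are convex for all large $t$, with
\[
  \limsup_{t\to\infty}\gamma(\Sigma_j^t)\le\gamma,\qquad
  \liminf_{t\to\infty}\varkappa(\Sigma_j^t)>0,
\]
and that $\lfloor(n-1)/\gamma\rfloor\le\min(\ell_1-1,\ell_2-2)$. Then the
solutions of \eqref{CP} satisfy \eqref{goal} with $\sigma=(n-1)/\gamma$, for
every $\epsilon>0$ if $\nu\in[0,1)$ and for some $\epsilon>0$ if $\nu=1$.
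\end{thm}

\begin{thm}\label{thm:nonconvex}
Assume (A1)$_{1,2}$ and (A2)--(A4). Suppose that for each $j$
\[
  \limsup_{t\to\infty}\gamma_0(\Sigma_j^t)\le\gamma_0,\qquad
  \liminf_{t\to\infty}\varkappa_0(\Sigma_j^t)>0.
\]
Then the solutions of \eqref{CP} satisfy \eqref{goal} with
$\sigma=1/\gamma_0$, for every $\epsilon>0$ if $\nu\in[0,1)$ and for some
$\epsilon>0$ if $\nu=1$.
\end{thm}

\begin{proof}[Proof of both theorems]
Put $L=\lfloor\sigma\rfloor+1$, $\theta=\frac1p-\frac1q$ and $r=r_p=n\theta$.
In both cases (A1)$_{L,L+1}$ holds, so Theorem~\ref{thm:rep} applies. In
particular,
\begin{equation}\label{energy}
  |\E(T,\xi)|\le CW(T)\qquad(T>0,\ \xi\ne0).
\end{equation}
We have $W(T)\le C_\epsilon(1+T)^\epsilon$ for the values of $\epsilon$ in the
statements, so Plancherel's theorem settles the case $p=2$. Let $p<2$. Choose
$t_0\ge1$ such that the hypotheses of Proposition~\ref{prop:osc} hold for all
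$\psi_j^T$, $T\ge t_0$, with the same constants. For $T\le t_0$, the estimate
follows from \eqref{energy} and the Sobolev embeddings
$W^{p,r}\subset W^{2,r/2}\subset L^q$.

Let $T\ge t_0$. Take $\chi\in C_0^\infty$ supported in
$\{\frac12\le|\eta|\le2\}$ with $\sum_{\Lambda\in2^{\mathbb Z}}\chi(\xi/\Lambda)=1$
for $\xi\ne0$, and put
\[
  S_\Lambda=\E(T,\D)\,\langle\D\rangle^{-r}\chi(\D/\Lambda).
\]
By \eqref{energy},
$\|S_\Lambda\|_{L^2\to L^2}\le CW(T)\langle\Lambda\rangle^{-r}$. Split $\chi$
into finitely many smooth pieces $\tilde\chi$, each supported in the interior
of a ball $\Omega$. By Theorem~\ref{thm:rep}, the convolution kernel of
$S_\Lambda$ is a finite sum of terms
\[
  \frac{\Lambda^n}{(2\pi)^n}\int
  e^{\ii(\Lambda x\cdot\eta+\Lambda T\varphi_j(T,\eta))}
  B_j(\eta)\langle\Lambda\eta\rangle^{-r}\tilde\chi(\eta)\dd\eta.
\]
The amplitudes have $C^L$ norm at most $CW(T)\langle\Lambda\rangle^{-r}$, and
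$\varphi_j(T,\cdot)$ differs from $\pm\psi_j^T$ by a linear function. Hence
Proposition~\ref{prop:osc} gives
\[
  \|S_\Lambda\|_{L^1\to L^\infty}\le
  CW(T)\langle\Lambda\rangle^{-r}\Lambda^n(\Lambda T)^{-\sigma}.
\]
By the Riesz--Thorin theorem,
\[
  \|S_\Lambda\|_{L^p\to L^q}\le
  CW(T)\,T^{-\sigma\theta}
  \bigl(\Lambda^{n-\sigma}\langle\Lambda\rangle^{-n}\bigr)^\theta.
\]
Since $0<\sigma<n$ and $\theta>0$, the right-hand side is summable over
$\Lambda\in2^{\mathbb Z}$. This proves \eqref{goal}.
\end{proof}

\begin{rem}
The proof uses $\psi$ on one ball at a time. The phases may therefore be
normalised separately on the members of a fixed finite cover by open cones. A
convex piece of $\Sigma$ then makes $\psi$ locally convex or concave, and
complex conjugation reduces the second case to the first.
\end{rem}

\begin{rem}
The loss $(1+t)^\epsilon$ can be replaced by $W(t)$, which is a power of
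$\log(e+t)$ when $\nu=0$. A remark following the main theorems of \cite{RW11}
notes that there is no loss under the additional conditions $\nu=0$ and
$\nabla_\xi F_0=0$. We do not treat that refinement here.
\end{rem}

\appendix
\section{A van der Corput lemma for convex phases}\label{app}

The next lemma assumes nothing about the gradient of the phase.

\begin{lem}\label{lem:vdC}
Let $d\ge1$, $\gamma\ge2$ and $L=\lfloor d/\gamma\rfloor+1$. Let $G$ be a
smooth convex function on a closed ball $K\subset\R^d$ of radius at most
$\delta$. Suppose that, on $K$,
\[
  |\pa^\alpha G|\le C_1\quad\bigl(2\le|\alpha|\le\max(\gamma,L)+1\bigr),\qquad
  \sum_{k=2}^\gamma|\pa_w^kG|\ge c_1>0\quad(|w|=1).
\]
If $\delta$ is small enough, then for all $\tau>0$ and all $b\in C^L$ supported
in the interior of $K$,
\[
  \Bigl|\int e^{\ii\tau G(y)}b(y)\dd y\Bigr|\le
  C\tau^{-d/\gamma}\|b\|_{C^L}.
\]
Both $\delta$ and $C$ depend only on $d$, $\gamma$, $c_1$ and $C_1$.
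\end{lem}

\begin{proof}
Let $y_0$ be a minimum point of $G$ on $K$, possibly on the boundary, and put
$V=(y-y_0)\cdot\nabla_y$. We claim that, on $K$,
\begin{equation}\label{ray}
  VG\ge c|y-y_0|^\gamma,\qquad |V^kG|\le C\,VG\quad(1\le k\le L+1).
\end{equation}
Write $y=y_0+\rho w$ with $|w|=1$ and $0<\rho\le2\delta\le1$, and put
$\phi(\rho)=G(y_0+\rho w)$, so that $V=\rho\,\pa_\rho$. The function $\phi$ is
convex and has a minimum at $0$. Hence $0\le\phi'\le\phi'(\rho)$ on
$[0,\rho]$. By Taylor's formula at $\rho$,
\[
  \rho\,\phi'(\rho-\vartheta\rho)=\sum_{k=1}^\gamma
  \frac{(-\vartheta)^{k-1}}{(k-1)!}\,\rho^k\phi^{(k)}(\rho)
  +O(\rho^{\gamma+1}),\qquad0\le\vartheta\le1.
\]
The coefficients of a polynomial in $\vartheta$ of degree less than $\gamma$
are bounded by a constant times its maximum modulus on $[0,1]$. Therefore
\[
  c_1\rho^\gamma\le\sum_{k=1}^\gamma\rho^k|\phi^{(k)}(\rho)|
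  \le C\rho\,\phi'(\rho)+C\rho^{\gamma+1}.
\]
For small $\delta$ the last term can be absorbed. This bounds $\rho^\gamma$ and
$\rho^k|\phi^{(k)}|$, $1\le k\le\gamma$, by $C\rho\,\phi'=C\,VG$. For
$\gamma<k\le L+1$ we simply use $\rho^k|\phi^{(k)}|\le C\rho^\gamma$. Since
$V^kG$ is a linear combination of the terms $\rho^i\phi^{(i)}$, $1\le i\le k$,
we obtain \eqref{ray}.

Now put $a=(1+\ii\tau VG)^{-1}$. The operator $a(1+V)$ leaves $e^{\ii\tau G}$
unchanged, and its transpose is $b\mapsto(1-d-V)(ab)$. By \eqref{ray},
$|V^ka|\le C|a|$ for $k\le L$. Integrating by parts $L$ times, we find
\[
  \Bigl|\int e^{\ii\tau G}b\dd y\Bigr|
  \le C\|b\|_{C^L}\int_K|a|^L\dd y
  \le C\|b\|_{C^L}\int_{\R^d}\frac{\mathrm dy}{(1+\tau|y-y_0|^\gamma)^L}.
\]
Since $\gamma L>d$, the last integral equals $C\tau^{-d/\gamma}$.
\end{proof}

\end{document}
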